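# Representing the weak Calkin algebra of $\ell^2(J)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be James' space. González, Saksman and Tylli proved that the algebra of bounded operators on $\ell^2(J)$, modulo the weakly compact ones, is isometric to the algebra of lattice regular operators on $\ell^2$. We give a short proof based on one iterated limit and one estimate for Rademacher functions. It uses neither convex block sequences nor the Giesy–James theorem, which comes out as a by-product. The argument gives an isometry for complex as well as real scalars.

## Introduction

Let $E$ be a real or complex Banach space, $L(E)$ its algebra of bounded operators and $W(E)$ the closed ideal of weakly compact operators. The weak Calkin algebra $\mathcal W(E)=L(E)/W(E)$ carries the norm $\|S\|_w=\operatorname{dist}(S,W(E))$. The formula
$$R(S)(z+E)=S^{**}z+E,\qquad z\in E^{**},$$
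defines a contractive algebra homomorphism $R:L(E)\to L(E^{**}/E)$. An operator $S$ is weakly compact if and only if $S^{**}E^{**}\subset E$ [DS, VI.4.2]. Thus $\operatorname{Ker}R=W(E)$, and $R$ represents $\mathcal W(E)$ faithfully.

The main result of González, Saksman and Tylli [GST, Thm. 2.6] determines this representation for the $\ell^2$-sum of countably many copies of James' space $J$. Its image consists of the regular operators on $\ell^2$, and $\|S\|_w$ equals the regular norm $\|R(S)\|_r$. The difficult part is the inequality $\|R(S)\|_r\le\|S\|$.

The original proof, which is the only earlier one known to me, has three main steps. Repeated use of Mazur's theorem produces convex blocks on which finitely many weakly compact operators have small tails [GST, 2.8]. A combinatorial argument shows that such blocks span $J$ isometrically [GST, 2.9]. Copies of $\ell_1^n$ are then found in their span by quoting the theorem of Giesy and James [GJ] that $c_0$ is finitely representable in $J$.

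We replace the first two steps by an iterated limit, in which vectors and functionals are spread out along interlacing indices (Lemma 2.2). No blocks have to be selected and no error terms arise. In place of the third step we write down the required vectors and estimate their increments directly (Lemma 2.3). The only fact about $J$ that we quote is the classical description of its bidual. Section 1 recalls it and section 2 contains the proof.

Both devices have predecessors. Unequal iterated limits as a sign of weak non-compactness go back to Grothendieck [Gr] and James [J], and subsequences of the spreading basis of $J$ are used to factor the identity in [LMMS, 2.7]. The vectors of Lemma 2.3 are essentially the sawtooth vectors of [GJ] and [BJL]. Their description by Rademacher functions occurs for the James function space in [LS] and [AMP, section 5]. We estimate them by the classical argument for the Hölder continuity of lacunary series (cf. [H]), which avoids the induction and the analysis of partitions in [BJL]. The lifting of regular operators, the example giving non-closed range, and the idea of detecting the regular norm through the local structure of $J$ are taken from [GST].

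## 1. Duality properties of $\ell^2(J)$

In this section we fix notation and express the matrix of $R(S)$ as a double limit. The scalar field $\mathbf K$ is $\mathbf R$ or $\mathbf C$.

The space $J$ consists of the null sequences $x=(x(l))_{l\ge1}$ for which
$$\|x\|=\sup_{d\ge 1,\ l_1<\dots<l_{d+1}}\Big(\sum_{\nu=1}^d|x(l_\nu)-x(l_{\nu+1})|^2\Big)^{1/2}<\infty .$$
The coordinate functionals $e_p^*(x)=x(p)$ have norm one, and so do the vectors $f_q=(1,\dots,1,0,0,\dots)$ with $q$ ones. If $x=\sum_{s=1}^m b_sf_s$, then $x(l)=\sum_{s\ge l}b_s$. Hence
$$\Big\|\sum_{s=1}^m b_sf_s\Big\|^2=\max_{\mathcal P}\sum_{I\in\mathcal P}\Big|\sum_{s\in I}b_s\Big|^2, \tag{1.1}$$
where $\mathcal P$ runs through the partitions of $\{1,\dots,m\}$ into intervals.

We use James' theorem that $(f_q)$ converges weak\* to an element $f\in J^{**}$ and that $J^{**}=J\oplus\mathbf Kf$. See [LT, 1.d.2]; the complex case follows by taking real and imaginary parts. Thus $\lambda(z)=\lim_p z(e_p^*)$ defines a functional on $J^{**}$ with kernel $J$, and $\|\lambda\|=\lambda(f)=\|f\|=1$.

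Put $X=\ell^2(J)$, so that $X^{**}=\ell^2(J^{**})$. The map $(z_j)\mapsto(\lambda(z_j))$ is a contraction $X^{**}\to\ell^2$ with kernel $X$, and $(\xi_j)\mapsto(\xi_jf)$ is a contractive right inverse. It therefore identifies $X^{**}/X$ isometrically with $\ell^2$, and we regard $R(S)$ as an operator on $\ell^2$.

Let $S\in L(X)$ have the operator matrix $(S_{ij})$, where $S_{ij}\in L(J)$. The matrix of $R(S)$ then has the entries $a_{ij}=\lambda(S_{ij}^{**}f)$. Since $f_q\to f$ weak\*, while every $S_{ij}f_q$ is a null sequence, we get
$$\lim_{p\to\infty}\lim_{q\to\infty}e_p^*(S_{ij}f_q)=a_{ij},\qquad \lim_{q\to\infty}\lim_{p\to\infty}e_p^*(S_{ij}f_q)=0. \tag{1.2}$$
The inner limits exist in both cases.

## 2. The image of $R$

This section proves the theorem of [GST]. An operator $A=(a_{ij})$ on $\ell^2$ is *regular* if the matrix $|A|=(|a_{ij}|)$ also acts boundedly on $\ell^2$. These operators form an algebra $\operatorname{Reg}(\ell^2)$, normed by $\|A\|_r=\|\,|A|\,\|$.

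**THEOREM 2.1.** *Let $X=\ell^2(J)$, over the real or the complex scalars. Then $R$ induces an isometric algebra isomorphism from $\mathcal W(X)$ onto $(\operatorname{Reg}(\ell^2),\|\cdot\|_r)$. In particular,*
$$\|S\|_w=\|R(S)\|_r,\qquad S\in L(X). \tag{2.1}$$
*The image of $R$ is not closed in $L(\ell^2)$.*

**Proof.** Given $A=(a_{ij})\in\operatorname{Reg}(\ell^2)$, set $\hat A(x_j)=(\sum_ja_{ij}x_j)_i$ for $(x_j)\in X$. The series converge absolutely and $\|\sum_ja_{ij}x_j\|\le\sum_j|a_{ij}|\,\|x_j\|$. Hence $\hat A\in L(X)$ and $\|\hat A\|\le\|A\|_r$. The entries of $\hat A$ are $a_{ij}\mathrm{Id}_J$, so $R(\hat A)=A$ by (1.2).

Now fix $S\in L(X)$ and write $A=(a_{ij})=R(S)$. We claim that
$$A\ \text{is regular and}\ \|A\|_r\le\|S\|. \tag{2.2}$$
The theorem follows from this. Indeed, the image of $R$ is then $\operatorname{Reg}(\ell^2)$. Applying (2.2) to the weakly compact perturbations of $S$ gives $\|A\|_r\le\|S\|_w$. Conversely, $S-\hat A\in\operatorname{Ker}R=W(X)$, so $\|S\|_w\le\|\hat A\|\le\|A\|_r$. This proves (2.1).

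For the last assertion, let $H_k$ be the $k$-th tensor power of $\begin{pmatrix}1&1\\1&-1\end{pmatrix}$, extended by zeros. Then $\|H_k\|=2^{k/2}$ and $\|H_k\|_r=2^k$. By (2.1) the injection $R:\mathcal W(X)\to L(\ell^2)$ is not bounded below, so its range is not closed, by the open mapping theorem.

The claim rests on two lemmas, which we prove after deducing it. All linear spans below are algebraic.

**Lemma 2.2.** *Let $S\in L(X)$ and $R(S)=(a_{ij})$. If $x_1,\dots,x_n\in\operatorname{span}(f_s)$ and $\psi_1,\dots,\psi_n\in\operatorname{span}(e_r^*)$, then*
$$\Big|\sum_{i,j=1}^na_{ij}\psi_i(x_j)\Big|\le\|S\|\Big(\sum_{i=1}^n\|\psi_i\|^2\Big)^{1/2}\Big(\sum_{j=1}^n\|x_j\|^2\Big)^{1/2}. \tag{2.3}$$

**Lemma 2.3.** *For each $n\in\mathbf N$ and $\varepsilon>0$ there are $u_1,\dots,u_n\in\operatorname{span}(f_s)$ and $\varphi_1,\dots,\varphi_n\in\operatorname{span}(e_r^*)$ such that $\varphi_i(u_k)=\delta_{ik}$, $\|\varphi_i\|\le1$, and*
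$$\Big\|\sum_{k=1}^n\theta_ku_k\Big\|\le1+\varepsilon\qquad\text{whenever }\max_k|\theta_k|\le1 .$$

**Proof of (2.2).** Let $\xi,\eta\in\ell_2^n$ be unit vectors with non-negative coordinates, and let $\varepsilon>0$. Choose scalars $\theta_{ij}$ of modulus one with $a_{ij}\theta_{ij}=|a_{ij}|$. With $u_k$ and $\varphi_i$ as in Lemma 2.3, put
$$x_j=\xi_j\sum_{k=1}^n\theta_{kj}u_k,\qquad\psi_i=\eta_i\varphi_i .$$
Then $\|x_j\|\le(1+\varepsilon)\xi_j$, $\|\psi_i\|\le\eta_i$ and $\psi_i(x_j)=\theta_{ij}\eta_i\xi_j$. Lemma 2.2 gives
$$\sum_{i,j=1}^n|a_{ij}|\,\eta_i\xi_j\le(1+\varepsilon)\|S\| .$$
Since $n,\xi,\eta$ and $\varepsilon$ are arbitrary, (2.2) follows. $\square$

**Proof of Lemma 2.2.** Choose $M$ so that we can write $x_j=\sum_{s=1}^Mb_{js}f_s$ and $\psi_i=\sum_{r=1}^Mc_{ir}e_r^*$ for all $i,j\le n$. For natural numbers $p_1<q_1<p_2<q_2<\dots<p_M<q_M$ set
$$x_j'=\sum_{s=1}^Mb_{js}f_{q_s},\qquad\psi_i'=\sum_{r=1}^Mc_{ir}e_{p_r}^* .$$
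The sequence $x_j'$ arises from $x_j$ by repeating terms, so $\|x_j'\|=\|x_j\|$. For $y\in J$ we have $\psi_i'(y)=\psi_i(\tilde y)$, where $\tilde y$ is any subsequence of $y$ beginning with $y(p_1),\dots,y(p_M)$. Since $\|\tilde y\|\le\|y\|$, we get $\|\psi_i'\|\le\|\psi_i\|$. Hence the modulus of
$$\sum_{i,j=1}^n\psi_i'(S_{ij}x_j')=\sum_{i,j=1}^n\ \sum_{r,s=1}^Mc_{ir}b_{js}\,e_{p_r}^*(S_{ij}f_{q_s}) \tag{2.4}$$
is at most the right-hand side of (2.3).

Let the indices tend to infinity one at a time, starting with the largest: first $q_M$, then $p_M$, then $q_{M-1}$, and so on down to $p_1$. The term $e_{p_r}^*(S_{ij}f_{q_s})$ depends on only two of them, and $q_s$ moves before $p_r$ exactly when $r\le s$. By (1.2) its iterated limit is $a_{ij}$ if $r\le s$ and $0$ if $r>s$. In both cases this equals $a_{ij}e_r^*(f_s)$. So the iterated limit of (2.4) is $\sum_{i,j}a_{ij}\psi_i(x_j)$, and (2.3) follows. $\square$

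**Proof of Lemma 2.3.** Fix an even integer $N$ with $n/\sqrt N\le\varepsilon$, and let $m=N^{2n}$. For $1\le k\le n$, cut $\{1,\dots,m\}$ into $N^{2k}$ intervals of equal length, and let $\rho_k$ take the values $1,-1,1,-1,\dots$ on these intervals in turn. If $i<k$, then $\rho_k$ sums to zero on each of the intervals that define $\rho_i$. Hence $\sum_s\rho_i(s)\rho_k(s)=m\delta_{ik}$ for all $i,k$. Define
$$u_k=\frac{N^k}{m}\sum_{s=1}^m\rho_k(s)f_s,\qquad\varphi_k=N^{-k}\sum_{s=1}^m\rho_k(s)(e_s^*-e_{s+1}^*). \tag{2.5}$$
Since $(e_s^*-e_{s+1}^*)(f_t)=\delta_{st}$, we have $\varphi_i(u_k)=\delta_{ik}$. By telescoping, $N^k\varphi_k(y)$ is an alternating sum of $N^{2k}$ successive increments of $y$. The Cauchy–Schwarz inequality therefore gives $\|\varphi_k\|\le1$.

Let $I\subset\{1,\dots,m\}$ be a non-empty interval, and put $h=|I|/m$ and $t_k=N^k\sqrt h$. We have $|\rho_k|=1$, and the partial sums of $\rho_k$ lie between $0$ and $mN^{-2k}$. Thus
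$$\frac{N^k}{m}\Big|\sum_{s\in I}\rho_k(s)\Big|\le\min\{N^kh,\,N^{-k}\}=\sqrt h\,\min\{t_k,\,1/t_k\}. \tag{2.6}$$
The last minimum never exceeds $1$. Since $t_{k+1}=Nt_k$, at most one $t_k$ lies strictly between $1/\sqrt N$ and $\sqrt N$, and for every other $k$ the minimum is at most $1/\sqrt N$. So these minima add up to at most $1+\varepsilon$.

If $|\theta_k|\le1$ and $\sum_k\theta_ku_k=\sum_sb_sf_s$, it follows that
$$\Big|\sum_{s\in I}b_s\Big|^2\le(1+\varepsilon)^2\,\frac{|I|}{m}.$$
Summing over a partition of $\{1,\dots,m\}$ and using (1.1), we obtain $\|\sum_k\theta_ku_k\|\le1+\varepsilon$. This proves the lemma, and with it Theorem 2.1. $\square$

**Remarks.** (i) For complex scalars, the proof of [GST, Cor. 2.10] gives the equivalence of the two norms in (2.1). Theorem 2.1 shows that they are equal.

(ii) Lemma 2.3 yields $\max_k|\theta_k|\le\|\sum_k\theta_ku_k\|\le(1+\varepsilon)\max_k|\theta_k|$ for all scalars $\theta_k$, which is the Giesy–James theorem.

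(iii) The same proof covers the James space $J_\alpha$ defined by $\alpha$-variation, where $1<\alpha<\infty$. Let $\beta$ be the conjugate exponent and replace the factors $N^{\pm k}$ in (2.5) by $N^{\pm2k/\beta}$. Hölder's inequality gives $\|\varphi_k\|\le1$, and the bound in (2.6) becomes $h^{1/\alpha}\min\{t_k^{2/\beta},t_k^{-2/\alpha}\}$. These bounds add up to at most $(1+nN^{-1/\max\{\alpha,\beta\}})h^{1/\alpha}$, so Lemma 2.3 holds in $J_\alpha$ on taking $N$ large. This recovers the finite representability of $c_0$ in $J_\alpha$ [BJL, Thm. 1.1]. The bidual of $J_\alpha$ has the same description as that of $J$, so Theorem 2.1 also holds for $\ell^2(J_\alpha)$.

## References

Where an arXiv number is given, cited results are numbered as in that version.

[AMP] S.A. Argyros, A. Manoussakis and M. Petrakis. Function spaces not containing $\ell_1$. Israel J. Math. 135 (2003), 29–81. arXiv:1210.2379.

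[BJL] A. Bird, G. Jameson and N.J. Laustsen. The Giesy–James theorem for general index $p$, with an application to operator ideals on the $p$th James space. J. Operator Theory 70 (2013), 291–307. arXiv:1109.1776.

[DS] N. Dunford and J.T. Schwartz. "Linear operators", Part I (Interscience, 1958).

[GJ] D.P. Giesy and R.C. James. Uniformly non-$\ell^{(1)}$ and B-convex Banach spaces. Studia Math. 48 (1973), 61–69.

[GST] M. González, E. Saksman and H.-O. Tylli. Representing non-weakly compact operators. Studia Math. 113 (1995), 265–282. arXiv:math/9404211.

[Gr] A. Grothendieck. Critères de compacité dans les espaces fonctionnels généraux. Amer. J. Math. 74 (1952), 168–186.

[H] G.H. Hardy. Weierstrass's non-differentiable function. Trans. Amer. Math. Soc. 17 (1916), 301–325.

[J] R.C. James. Weak compactness and reflexivity. Israel J. Math. 2 (1964), 101–119.

[LMMS] R. Lechner, P. Motakis, P.F.X. Müller and Th. Schlumprecht. Strategically reproducible bases and the factorization property. Israel J. Math. 238 (2020), 13–60. arXiv:1809.09423.

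[LS] J. Lindenstrauss and C. Stegall. Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable. Studia Math. 54 (1975), 81–105.

[LT] J. Lindenstrauss and L. Tzafriri. "Classical Banach spaces I. Sequence spaces" (Springer-Verlag, 1977).
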